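\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\DeclareMathOperator{\hol}{Hol}

\begin{document}

\title[Dirichlet spaces and de Branges--Rovnyak spaces]
{Superharmonic weights and de Branges--Rovnyak spaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
El-Fallah, Kellay, Klaja, Mashreghi and Ransford determined which Dirichlet
spaces with superharmonic weights are de Branges--Rovnyak spaces, with equality
of norms. We give a short, self-contained proof of their theorem. Sufficiency
comes from one orthogonal projection, and necessity from one polynomial of
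degree one. The local Douglas formula is proved along the way, and the dilation
inequality is derived directly from it.
\end{abstract}

\maketitle

\section{Introduction}

Write $\DD$ for the open unit disk, $\TT$ for its boundary, and $dA$ for area
measure divided by $\pi$. The symbols $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$, without subscripts, refer to the Hardy space $H^2$
or to $H^2\oplus H^2$. A positive superharmonic function $\omega$ on $\DD$ gives
rise to the Dirichlet integral
\[
\cD_\omega(f):=\int_\DD|f'|^2\,\omega\,dA\qquad(f\in\hol(\DD)),
\]
and the holomorphic functions for which it is finite form the \emph{weighted
Dirichlet space} $\cD_\omega$. These spaces are due to Richter \cite{Ri91} for
harmonic $\omega$, and to Aleman \cite{Al93} in general.

Sarason \cite{Sa97} discovered that $\cD_\omega$ is isometrically a
de Branges--Rovnyak space $\cH(b)$ when $\omega$ is a Poisson kernel. Chevrot,
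Guillot and Ransford \cite{CGR10} showed that, up to scalar multiples, there are
no other harmonic examples. The superharmonic case was settled by El-Fallah,
Kellay, Klaja, Mashreghi and Ransford \cite{EKKMR16}: the measure representing
$\omega$ must be a point mass on $\overline\DD$, every point mass occurs, and $b$
is then an explicit rational function of degree one.

The proof in \cite{EKKMR16} quotes the local Douglas formula, Sarason's theorem
for points of $\TT$, and the theory of $\cH(b)$ for non-extreme $b$, including
the formula for its norm in terms of Toeplitz operators. Other proofs have since
been given by Luo and Rydhe \cite[Corollary~1.3]{LR23} and by Joshi and
Sholapurkar \cite{JS24}. Both belong to more general investigations, and rely on
Aleman's model theorem for completely hyperexpansive operators, together with
structure theory from \cite{LGR21} and \cite{KZ15} respectively.

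The aim of this note is to prove the theorem without any of these results. All
that we need to know about $\cH(b)$ is its reproducing kernel. The Douglas formula
is established in \S\ref{S:weights}; on the circle, it turns out to be Parseval's
identity for a classical basis. After that, interior and boundary points are
treated together. Sufficiency is proved in \S\ref{S:point} and necessity in
\S\ref{S:converse}, where the full theorem is stated. No assumption of
non-extremality is made, and neither the density of polynomials nor radial
limits at individual points are used. The origins of the ideas are indicated in
remarks accompanying the proofs.

\section{Superharmonic weights}\label{S:weights}

For $\zeta\in\overline\DD$ and $z\in\DD$, put
\[
\omega_\zeta(z):=
\begin{cases}
\dfrac{2}{1-|\zeta|^2}\log\Bigl|\dfrac{1-\overline\zeta z}{\zeta-z}\Bigr|,
&\zeta\in\DD,\\[2ex]
\dfrac{1-|z|^2}{|\zeta-z|^2},&\zeta\in\TT.
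\end{cases}
\]
The classical Riesz--Herglotz representation says that the positive
superharmonic functions on $\DD$ are the integrals
$\omega=\int\omega_\zeta\,d\mu(\zeta)$, where $\mu$ is a non-zero finite positive
Borel measure on $\overline\DD$. As usual, we index the spaces by $\mu$ instead of
$\omega$, and abbreviate $\cD_{\delta_\zeta}$ to $\cD_\zeta$. Tonelli's theorem
gives
\begin{equation}\label{E:average}
\cD_\mu(f)=\int_{\overline\DD}\cD_\zeta(f)\,d\mu(\zeta).
\end{equation}

The following lemma is the local Douglas formula of Richter and Sundberg
\cite{RS91} and Aleman \cite{Al93}.

\begin{lemma}\label{L:Douglas}
Let $\zeta\in\overline\DD$ and $f\in\hol(\DD)$. Then $\cD_\zeta(f)<\infty$ if and
only if
\begin{equation}\label{E:rep}
f=c+(z-\zeta)g\qquad\text{for some $c\in\CC$ and $g\in H^2$}.
\end{equation}
In that case $g$ is unique, and $\cD_\zeta(f)=\|g\|^2$.
\end{lemma}

\begin{proof}
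Suppose that $\zeta\in\TT$. After a rotation, we may take $\zeta=1$. The
polynomials
\[
e_n:=\frac{1+z+\dots+z^{n-1}-nz^n}{\sqrt{n(n+1)}}\qquad(n\ge1)
\]
are orthonormal in $H^2$. They form a basis, because a function orthogonal to
all of them has all its Taylor coefficients equal, and so is zero. Define numbers
$\gamma_n$ by
\[
\frac{f'}{1-z}=\sum_{n\ge1}\sqrt{n(n+1)}\,\gamma_nz^{n-1}.
\]
Integration in polar coordinates against $(1-|z|^2)\,dA$ gives
$\cD_1(f)=\sum|\gamma_n|^2$. On the other hand, for $g\in H^2$,
\[
\frac{((z-1)g)'}{1-z}=\frac{g}{1-z}-g'
=\sum_{n\ge1}\sqrt{n(n+1)}\,\langle g,e_n\rangle z^{n-1}.
\]
Thus $f-(z-1)g$ is constant exactly when $\langle g,e_n\rangle=\gamma_n$ for all
$n$. Such a $g$ exists if and only if $\sum|\gamma_n|^2<\infty$, and then it is
unique and $\|g\|^2=\sum|\gamma_n|^2$.

Suppose now that $\zeta\in\DD$. There is just one way to write $f=c+(z-\zeta)g$
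with $c\in\CC$ and $g\in\hol(\DD)$. Let $s:=1-|\zeta|^2$ and
$\tau(z):=(\zeta-z)/(1-\overline\zeta z)$, so that
$F:=f\circ\tau=c-sz(g\circ\tau)/(1-\overline\zeta z)$. Changing variables by
$\tau$ and using polar coordinates again, we get
\[
\cD_\zeta(f)=\frac1s\int_\DD|F'|^2\log\frac1{|z|^2}\,dA
=\frac1s\|F-F(0)\|^2
=\Bigl\|\frac{\sqrt s\,(g\circ\tau)}{1-\overline\zeta z}\Bigr\|^2=\|g\|^2,
\]
infinite values being allowed. The last equality holds because
$g\mapsto\sqrt s\,(g\circ\tau)/(1-\overline\zeta z)$ is an involution of
$\hol(\DD)$ which, as $|\tau'|=s/|1-\overline\zeta z|^2$, maps $H^2$
isometrically into itself.
\end{proof}

\begin{remark}
The interior case is the standard argument by conformal invariance. In the
boundary case, the map $g\mapsto((z-\zeta)g)'$ is the one used in
\cite[\S7.2]{EKMR14}. The coefficients of the $e_n$ are the Helmert contrasts of
statistics \cite{La65}; using them shows in a single step that this map is
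isometric and onto.
\end{remark}

By \eqref{E:average} and the lemma, $\cD_\mu$ contains the polynomials and is
contained in $H^2$. It is given the norm
\[
\|f\|_\mu^2:=\|f\|^2+\cD_\mu(f),
\]
with inner product $\langle\cdot,\cdot\rangle_\mu$.

If $f$ is as in \eqref{E:rep}, then $zf=\zeta c+(z-\zeta)(c+zg)$, and so
$\cD_\zeta(zf)=\|c+zg\|^2$. We read this in two ways. Since $c+zg=f+\zeta g$, it
is at most $2\|f\|^2+2\cD_\zeta(f)$, so by \eqref{E:average}
\emph{multiplication by $z$ is bounded on $\cD_\mu$}. It is also equal to
$|c|^2+\cD_\zeta(f)$, and $c=f(\zeta)$ when $f$ is a polynomial. This gives the
well-known identity
\begin{equation}\label{E:shift}
\|zp\|_\mu^2-\|p\|_\mu^2=\int_{\overline\DD}|p|^2\,d\mu
\qquad(p\text{ a polynomial}).
\end{equation}

\section{De Branges--Rovnyak spaces}\label{S:dBR}

Let $k_w(z):=1/(1-\overline wz)$ be the reproducing kernel of $H^2$. For $b$ in
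the closed unit ball of $H^\infty$, the \emph{de Branges--Rovnyak space} $\cH(b)$
is the Hilbert space of holomorphic functions on $\DD$ with reproducing kernel
\[
k_w^b:=\bigl(1-\overline{b(w)}\,b\bigr)k_w\qquad(w\in\DD).
\]
Equivalent definitions can be found in \cite{Sa94}. Recall that a Hilbert
function space and its kernel determine each other.

The functions $b$ that concern us are the following. Given
$\zeta\in\overline\DD$ and $\alpha\in\CC\setminus\{0\}$, let $A$ be the unique
number greater than $1$ with $A^2+|\zeta|^2/A^2=1+|\zeta|^2+|\alpha|^2$. The
polynomial $q(z):=A-\overline\zeta z/A$ has no zeros in $\overline\DD$, and
$|q|^2=|\alpha|^2+|1-\overline\zeta z|^2$ on $\TT$. Set
\[
b_{\alpha,\zeta}:=\frac{\alpha z}{q}
\qquad\text{and}\qquad
a_{\alpha,\zeta}:=\frac{1-\overline\zeta z}{q}.
\]
Then $|b_{\alpha,\zeta}|^2+|a_{\alpha,\zeta}|^2=1$ on $\TT$. Note that $q$ depends
on $\alpha$ only through $|\alpha|$.

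\begin{remark}
The results of \cite{EKKMR16} are phrased in terms of \emph{pairs} $(b,a)$, that
is, $a,b\in H^\infty$ with $a$ outer, $a(0)>0$ and $|a|^2+|b|^2=1$ a.e.\ on $\TT$.
Clearly $(b_{\alpha,\zeta},a_{\alpha,\zeta})$ is a pair. A pair is determined by
its quotient $\phi:=b/a$, since $|a|^{-2}=1+|\phi|^2$ a.e.\ on $\TT$. So, for a
pair, $b=b_{\alpha,\zeta}$ if and only if
$\phi(z)=\alpha z/(1-\overline\zeta z)$.
\end{remark}

\section{Point masses}\label{S:point}

We now prove sufficiency, and then turn to dilations.

\begin{theorem}\label{T:point}
Let $\zeta\in\overline\DD$, let $\alpha\in\CC\setminus\{0\}$, and let
$\mu=|\alpha|^2\delta_\zeta$. Then $\cD_\mu=\cH(b_{\alpha,\zeta})$, and the norms
coincide.
\end{theorem}

\begin{proof}
Write $b,a$ for $b_{\alpha,\zeta},a_{\alpha,\zeta}$. The map $Vh:=(bh,-ah)$ is an
isometry of $H^2$ into $H^2\oplus H^2$. For $f,g,h\in H^2$,
\[
\langle(f,\overline\alpha g),V(qh)\rangle
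=\overline\alpha\bigl(\langle f,zh\rangle-\langle g,(1-\overline\zeta z)h\rangle\bigr)
=\overline\alpha\,\langle f-(z-\zeta)g,\,zh\rangle .
\]
As $qH^2=H^2$, it follows that $(f,\overline\alpha g)\perp VH^2$ if and only if
$f-(z-\zeta)g$ is constant. So, by Lemma~\ref{L:Douglas}, the map
$Jf:=(f,\overline\alpha g)$, with $g$ as in \eqref{E:rep}, is a linear isometry of
$\cD_\mu$ onto $(VH^2)^\perp$. In particular $\cD_\mu$ is complete.

Let $w\in\DD$. Since $V^*(k_w,0)=\overline{b(w)}k_w$, the orthogonal projection of
$(k_w,0)$ onto $(VH^2)^\perp$ is
\[
(I-VV^*)(k_w,0)=\bigl(k_w^b,\ \overline{b(w)}\,ak_w\bigr).
\]
Hence $k_w^b\in\cD_\mu$, this projection is $Jk_w^b$, and
\[
\langle f,k_w^b\rangle_\mu=\langle Jf,(k_w,0)\rangle=f(w)\qquad(f\in\cD_\mu).
\]
Thus $\cD_\mu$ has the same reproducing kernel as $\cH(b)$.
\end{proof}

\begin{remark}
The realization of $\cH(b)$ as an orthogonal complement in $H^2\oplus H^2$ is
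found in \cite[\S IV-7]{Sa94}. Aleman and Malman compute its kernel by projection
in \cite[Theorem~2.2]{AM19}, and they point out the embedding by difference
quotients in \cite[\S2.5.3]{AM19}. The proof above applies their device directly
to $\cD_\mu$.
\end{remark}

In \cite{Sa97} and \cite{EKKMR16}, the identification with $\cH(b)$ serves to
estimate the dilations $f_r(z):=f(rz)$. Lemma~\ref{L:Douglas} alone is enough for
this purpose.

\begin{theorem}\label{T:dilation}
For $f\in\cD_\mu$ and $0\le r<1$, we have
\[
\cD_\mu(f_r)\le\Bigl(\frac{2r}{1+r}\Bigr)^2\cD_\mu(f)\le\frac{2r}{1+r}\,\cD_\mu(f).
\]
\end{theorem}

\begin{proof}
By \eqref{E:average}, it suffices to treat $\mu=\delta_\zeta$. Write
\[
f=c+(z-\zeta)g=f(r\zeta)+(z-r\zeta)h\qquad(g,h\in H^2).
\]
Then $f_r=f(r\zeta)+(z-\zeta)rh_r$, so $\cD_\zeta(f_r)\le r^2\|h\|^2$. Comparing
the two expressions for $f$, we see that $\zeta(rh-g)$ and $z(h-g)$ differ by a
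constant, whence $\|h-g\|\le\|rh-g\|$. Squaring and expanding gives
$(1+r)\|h\|^2\le2\operatorname{Re}\langle h,g\rangle$. Therefore
$\|h\|\le2\|g\|/(1+r)$, and the result follows.
\end{proof}

The squared constant is implicit in the proof in \cite{EKKMR16}. A still smaller
one was obtained in \cite{MR19} by means of Hadamard multipliers.

\section{The converse}\label{S:converse}

Here is the complete characterization. In view of the remark in \S\ref{S:dBR}, it
contains Theorems 4.1 and 5.1 of \cite{EKKMR16}.

\begin{theorem}\label{T:main}
Let $\mu$ be a non-zero finite positive Borel measure on $\overline\DD$, and let
$b$ belong to the closed unit ball of $H^\infty$. The spaces $\cD_\mu$ and
$\cH(b)$ are equal, with the same norm, if and only if
\[
\mu=|\alpha|^2\delta_\zeta\qquad\text{and}\qquad b=b_{\alpha,\zeta}
\]
for some $\zeta\in\overline\DD$ and $\alpha\in\CC\setminus\{0\}$.
\end{theorem}

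\begin{proof}
Sufficiency is Theorem~\ref{T:point}. For necessity, suppose that $k^b_w$ is the
reproducing kernel of $\cD_\mu$, and rewrite its definition as
\begin{equation}\label{E:kernel}
\overline w\,zk_w^b=k_w^b-1+\overline{b(w)}\,b .
\end{equation}
As $\cD_\mu$ is invariant under multiplication by $z$, this shows that
$\overline{b(w)}\,b\in\cD_\mu$ for every $w$, and so $b\in\cD_\mu$.

Choose a non-zero polynomial $p$ of degree at most one such that
$\langle zp,b\rangle_\mu=0$; this is one linear equation in two unknowns. We also
have $\langle zp,1\rangle_\mu=\langle zp,1\rangle=0$. Taking the inner product of
$zp$ with both sides of \eqref{E:kernel}, and dividing by $w$, we obtain
\[
\langle zp,zk_w^b\rangle_\mu=p(w)=\langle p,k_w^b\rangle_\mu\qquad(0<|w|<1).
\]
These kernels span a dense subspace, and multiplication by $z$ is bounded, so we
may replace $k_w^b$ by $p$ to get $\|zp\|_\mu^2=\|p\|_\mu^2$. By \eqref{E:shift},
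$\int|p|^2\,d\mu=0$. Since $p$ has at most one zero, $\mu=t^2\delta_\zeta$ for
some $t>0$ and $\zeta\in\overline\DD$.

Theorem~\ref{T:point} now shows that $\cH(b)$ and $\cH(b_{t,\zeta})$ have the same
kernel. Hence $|b|=|b_{t,\zeta}|$ throughout $\DD$, and so
$b=\gamma b_{t,\zeta}=b_{\gamma t,\zeta}$ for a constant $\gamma\in\TT$. Take
$\alpha:=\gamma t$.
\end{proof}

\begin{remarks}
(1) Behind the choice of $p$ lies the known fact that, when the shift $S$ acts on
$\cH(b)$, its defect $S^*S-I$ has rank at most one. Playing this off against
\eqref{E:shift} is also the strategy of \cite{LR23} and \cite{JS24}. The point
here is that the defect need not be computed: one vector in its null space is
enough, and \eqref{E:kernel} supplies it.

(2) Mashreghi and Ransford \cite{MR21} have shown that a weight $\omega$ for which
$\cD_\omega$ is isometrically a de Branges--Rovnyak space is necessarily
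superharmonic. That further result is neither used nor reproved here.
\end{remarks}

\end{document}
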